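\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\newtheorem{Propint}[Thmint]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rg}{\mathrm{C}_{\mathrm r}^\ast}
\newcommand{\rc}{\rtimes_{\mathrm r}}
\newcommand{\rca}[1]{\rtimes_{{\mathrm r}, #1}}
\newcommand{\Ot}{\mathcal{O}_2}
\DeclareMathOperator{\Ad}{Ad}

\title[Fixed point algebras via Fell absorption]
{Group \Cs-algebras as fixed point algebras in $\Ot$, via Fell absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22D25, 46L55, Secondary 46L05}
\keywords{Fixed point algebras, nuclearity, Fell's absorption principle}

\begin{document}

\begin{abstract}
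Suzuki showed that, for a countable exact group $\Gamma$, every countably infinite group has an outer action on $\Ot$ with fixed point algebra between $\rg(\Gamma)$ and $L(\Gamma)$, and equal to $\rg(\Gamma)$ if $\Gamma$ has the approximation property. We give a short proof which makes no use of amenable actions or of topological dynamics. The simplicity and the nuclearity of the crossed product involved both follow from one application of Fell's absorption principle.
\end{abstract}
\maketitle

\section{Introduction}
An amenable group acting on an injective von Neumann algebra has an injective fixed point algebra \cite{Con}. Kirchberg \cite{Kir94} found that the corresponding statement for nuclear \Cs-algebras is false, already for a single automorphism. Suzuki later showed that it fails for every countably infinite group, and that the fixed point algebra can be prescribed quite precisely. The aim of this note is to simplify the proof of his theorem.

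\begin{Thmint}[Suzuki \cite{Suz}]\label{Thm}
For countable groups $\Gamma$ and $\Lambda$, with $\Gamma$ exact and $\Lambda$ infinite, there is an outer action $\theta\colon \Lambda \curvearrowright \Ot$ such that $\Ot^\theta$ is isomorphic to a \Cs-algebra $P$ with
\[\rg(\Gamma)\subset P \subset L(\Gamma).\]
If $\Gamma$ has the approximation property $($AP$)$, then one can take $P=\rg(\Gamma)$.
\end{Thmint}

In \cite{Suz}, the group $\Lambda$ shifts the tensor factors in a crossed product $(\bigotimes_\Lambda \Ot)\rc \Gamma$, and we keep this plan. Its difficult point is to find a $\Gamma$-action for which the crossed product is simple and nuclear. This is supplied there by the proof of Proposition B of \cite{Suzeq}, which runs as follows. Starting from Ozawa's characterization of exactness \cite{Oz}, one obtains an amenable $\Gamma$-action on a compact space $Y$, which has to be made minimal, free, and metrizable. One then forms an infinite tensor power of $C(Y)\rc\Gamma$ and exhausts it by subalgebras with center $C(Y)$. Their crossed products are nuclear by Anantharaman-Delaroche's theory of amenable actions \cite{AD}, and simple by the theorem of Archbold and Spielberg \cite{AS}.

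All of these steps can be omitted. An \emph{arbitrary} copy of $\rg(\Gamma)$ in a simple nuclear \Cs-algebra already gives a suitable action.

\begin{Propint}\label{Prop}
Let $\Gamma$ be a discrete group, and let $\rg(\Gamma)\subset N$ be a unital inclusion into a simple nuclear \Cs-algebra. For an infinite set $I$, let $\Gamma$ act on $\bigotimes_I N$ by $\beta_s:=\bigotimes_I \Ad(\lambda_s)$. Then $(\bigotimes_I N)\rca{\beta}\Gamma$ is simple and nuclear.
\end{Propint}

Both conclusions come from one norm identity. An element supported on finitely many tensor factors leaves some factor unused. That factor splits a copy of the regular representation off the implementing unitaries. By Fell's absorption principle, this copy makes the norm independent of the chosen representation of the crossed product.

Apart from textbook material, for which see \cite{BO}, our proof of Theorem \ref{Thm} uses only the following two theorems of Kirchberg.
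\begin{itemize}
\item[(K1)] Every unital separable exact \Cs-algebra embeds unitally into $\Ot$ (\cite{KP}, Theorem 2.8).
\item[(K2)] Every unital simple separable nuclear \Cs-algebra $A$ satisfies $A\otimes \Ot\cong \Ot$ (\cite{KP}, Theorem 3.8).
\end{itemize}
The original proof depends on both of them too, since it uses (K2), whose proof in \cite{KP} uses (K1).

Infinite tensor powers of inner actions are familiar objects. For amenable $\Gamma$ and $N=\Ot$, the action $\beta$ is Szab\'o's model action \cite{Sz18}. For exact $\Gamma$, such actions occur in \cite{Suzeq} and \cite{Suz21}, where the copy of $\rg(\Gamma)$ is taken inside the crossed product of an amenable compact $\Gamma$-space. Our contribution is the direct proof of Proposition \ref{Prop}, which needs no such space. The remaining steps are short and are written out in full. Their ideas are taken from \cite{Suz}: central sequences give outerness, and Fourier coefficients locate the fixed points. The argument using the AP is that of \cite{Suz17}, Proposition 3.4, which goes back to Zacharias \cite{Zac}. Matsumoto and Sogabe \cite{MS} have a different way to prescribe fixed point algebras in Kirchberg algebras, but it yields only nuclear ones.

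\subsection*{Notations}
\begin{itemize}
\item We write $\odot$ for algebraic tensor products, $\otimes$ for minimal ones, and $\rc$ for reduced crossed products. Representations of \Cs-algebras are unital and act on nonzero Hilbert spaces.
\item The left regular representation of $\Gamma$ is $\lambda$. It generates the \Cs-algebra $\rg(\Gamma)$ and the von Neumann algebra $L(\Gamma)$. Exactness of $\Gamma$ means exactness of $\rg(\Gamma)$.
\item The implementing unitaries of $D\rc\Gamma$ are $u_s$, $s\in\Gamma$. The Fourier coefficient $E_s\colon D\rc\Gamma\to D$ is the contraction given by $E_s(\sum_g d_g u_g)=d_s$.
\item For $D=\bigotimes_I N$ and a finite set $F\subset I$, put $D_F:=\bigotimes_F N\subset D$. The copy of $a\in N$ in the $t$-th factor is $a[t]$.
\item The fixed point algebra of an action $\theta$ on $A$ is $A^\theta$. The action is \emph{outer} if no $\theta_t$ with $t\neq e$ is inner.
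\end{itemize}

\section{Proofs and remarks}
We begin with a standard description of simplicity and nuclearity by one formula (cf.~\cite{Tak}).

\begin{Lem}\label{Lem}
A unital \Cs-algebra $B$ is simple and nuclear if and only if
\begin{equation}\label{eq:min}
\Big\|\sum_i \pi(b_i)c_i\Big\|=\Big\|\sum_i b_i\otimes c_i\Big\|
\end{equation}
for every representation $\pi$ of $B$ and all finite families $b_i\in B$, $c_i\in\pi(B)'$.
\end{Lem}
\begin{proof}
Let $B$ be simple and nuclear. As $B$ is a central simple algebra over $\mathbb{C}$, every ideal of $B\odot\pi(B)'$ has the form $B\odot J$. The product map $b\otimes c\mapsto \pi(b)c$ is injective on $1\otimes \pi(B)'$, hence on $B\odot\pi(B)'$. So it defines a \Cs-norm, which is the minimal one by nuclearity.

Conversely, (\ref{eq:min}) shows that every representation of $B$ is isometric, so $B$ is simple. It also shows that the product of commuting representations of $B$ and of any \Cs-algebra $C$ is continuous on $B\otimes C$, so $B$ is nuclear.
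\end{proof}

We next recall Fell's absorption principle. For a unitary representation $w$ of $\Gamma$ on $H$, define a unitary $W$ on $\ell^2(\Gamma)\otimes H$ by $W(\delta_g\otimes\xi):=\delta_g\otimes w_g\xi$. Evaluating on the vectors $\delta_g\otimes\xi$ gives
\begin{equation}\label{eq:Fell}
W(\lambda_s\otimes c)W^\ast=\lambda_s\otimes w_s c\qquad\text{for } s\in\Gamma,\ c\in w(\Gamma)'.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Prop}]
Put $D:=\bigotimes_I N$ and $A:=D\rca{\beta}\Gamma$. For a finite set $F\subset I$, define
\[w^F_s:=\Big(\prod_{t\in F}\lambda_s[t]\Big)^\ast u_s,\qquad s\in\Gamma.\]
The unitaries $\prod_{t\in F}\lambda_s[t]$ and $u_s$ implement the same automorphism of $D_F$. Hence $w^F_s$ commutes with $D_F$, and consequently $w^F$ is a unitary representation of $\Gamma$. The spaces
\[A_F:=\mathrm{span}\{d w^F_s: d\in D_F,\ s\in\Gamma\}=\mathrm{span}\{d u_s: d\in D_F,\ s\in\Gamma\}\]
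increase with $F$ and have dense union in $A$.

Fix $F$ and finitely many elements $a_i=d_i w^F_{s_i}$ with $d_i\in D_F$. Let $\pi\colon A\to\mathbb{B}(H)$ be a representation, and let $c_i\in\pi(A)'$. Choose $t\in I\setminus F$ and put $G:=F\cup\{t\}$, so that $w^F_s=\lambda_s[t]w^G_s$. Then
\begin{equation}\label{eq:key}
\begin{split}
\Big\|\sum_i\pi(a_i)c_i\Big\|
&=\Big\|\sum_i\pi(d_i\lambda_{s_i}[t])\,\pi(w^G_{s_i})c_i\Big\|\\
&=\Big\|\sum_i d_i\otimes\lambda_{s_i}\otimes\pi(w^G_{s_i})c_i\Big\|\\
&=\Big\|\sum_i d_i\otimes\lambda_{s_i}\otimes c_i\Big\|.
\end{split}
\end{equation}
The second equality is Lemma \ref{Lem} for the simple nuclear \Cs-algebra $D_G=D_F\otimes N$, whose image commutes with each $\pi(w^G_{s_i})c_i$. For the third, compute the norm in the subalgebra $D_F\otimes\rg(\Gamma)\otimes\mathbb{B}(H)$ of $D_F\otimes N\otimes\mathbb{B}(H)$, and apply (\ref{eq:Fell}) with $w=\pi\circ w^G$.

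Now represent $A$ faithfully on a Hilbert space $K$. Apply (\ref{eq:key}) again, to the representation $a\mapsto a\otimes 1$ on $K\otimes H$ and the operators $1\otimes c_i$. The last line of (\ref{eq:key}) keeps its value, so
\[\Big\|\sum_i\pi(a_i)c_i\Big\|=\Big\|\sum_i a_i\otimes c_i\Big\|.\]
Thus (\ref{eq:min}) holds for all finite families in $\bigcup_F A_F$, and by continuity for all finite families in $A$. By Lemma \ref{Lem}, $A$ is simple and nuclear.
\end{proof}

We use the AP in its multiplier form (\cite{HK}; see also \cite{BO}, Section 12.4, and \cite{Suz17}, Section 2.2). Namely, $\Gamma$ has the AP if and only if there is a net of finitely supported functions $\varphi_j\colon\Gamma\to\mathbb{C}$ whose multipliers $m_j\colon\lambda_s\mapsto\varphi_j(s)\lambda_s$ satisfy $\|(m_j\otimes\id)(z)-z\|\to0$ for all $z\in\rg(\Gamma)\otimes\mathbb{B}(\ell^2)$.

\begin{proof}[Proof of Theorem \ref{Thm}]
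By (K1), embed $\rg(\Gamma)$ unitally into the first factor of $N:=\Ot\otimes\Ot$. With $\beta$ as in Proposition \ref{Prop}, put
\[D:=\bigotimes_\Lambda N,\qquad A:=D\rca{\beta}\Gamma.\]
Then $A$ is unital, separable, simple, and nuclear. Since $\Gamma$ acts trivially on the second factor of each copy of $N$, the algebra $\bigotimes_\Lambda\Ot$ is a tensor factor of $A$. As $\Lambda$ is infinite, $A\cong A\otimes\Ot$, and so $A\cong\Ot$ by (K2).

The shift $\sigma\colon\Lambda\curvearrowright D$, $\sigma_r(a[t]):=a[rt]$, commutes with $\beta$. It therefore induces an action $\theta\colon\Lambda\curvearrowright A$ with $\theta_r(du_s)=\sigma_r(d)u_s$.

\emph{Outerness.} Take a projection $p\in 1\otimes\Ot\subset N$ other than $0$ and $1$. Then $p[t]$ commutes with every $u_s$, and with $D_F$ when $t\notin F$. Hence $\|vp[t]v^\ast-p[t]\|\to0$ as $t\to\infty$ in $\Lambda$, for every unitary $v\in A$. For $r\neq e$, however, $\|\theta_r(p[t])-p[t]\|=\|p[rt]-p[t]\|=1$ for all $t$. So $\theta_r$ is not inner.

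\emph{The fixed point algebra.} For finite sets $F,G\subset\Lambda$, the algebras $\sigma_r(D_F)$ and $D_G$ commute unless $r\in GF^{-1}$. So for $d\in D^\sigma$ and $b\in D$,
\[\|[d,b]\|=\|[d,\sigma_r(b)]\|\longrightarrow0\qquad\text{as } r\to\infty.\]
Thus $d$ is central in the simple \Cs-algebra $D$, that is, $D^\sigma=\mathbb{C}$. Since $E_s\circ\theta_r=\sigma_r\circ E_s$, all Fourier coefficients of an element of $A^\theta$ are scalars.

Let $A\subset\mathbb{B}(H)$ with $H$ separable. Consider the faithful regular representation $\rho$ of $A$ on $\ell^2(\Gamma)\otimes H$, given by
\[\rho(d)(\delta_g\otimes\xi)=\delta_g\otimes\beta_{g^{-1}}(d)\xi,\qquad \rho(u_s)=\lambda_s\otimes1.\]
The $(g,h)$-entry of $\rho(x)$ is $\beta_{g^{-1}}(E_{gh^{-1}}(x))$. For $x\in A^\theta$, this is a scalar depending only on $gh^{-1}$. Hence $\rho(x)=y\otimes1$, where $y$ commutes with the right translations and so lies in $L(\Gamma)$. The map $x\mapsto y$ is an injective $\ast$-homomorphism, and it sends $u_s\in A^\theta$ to $\lambda_s$. Its image $P$ therefore satisfies $\rg(\Gamma)\subset P\subset L(\Gamma)$.

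\emph{The case of the AP.} Let $W$ be the unitary in (\ref{eq:Fell}) for $w=u$. Then $\Delta:=\Ad(W)\circ\rho$ satisfies $\Delta(du_s)=\lambda_s\otimes du_s$, so it embeds $A$ into $\rg(\Gamma)\otimes\mathbb{B}(H)$. For every $x\in A$,
\[\Delta\Big(\sum_s\varphi_j(s)E_s(x)u_s\Big)=(m_j\otimes\id)(\Delta(x))\longrightarrow\Delta(x).\]
(The equality is clear for $x=du_s$, and both sides are bounded linear maps of $x$.) As $\Delta$ is isometric, $x$ is the norm limit of the finite sums $\sum_s\varphi_j(s)E_s(x)u_s$. For $x\in A^\theta$, these are linear combinations of the $u_s$. Hence $P=\rg(\Gamma)$.
\end{proof}

\begin{Rem}
The proof of Proposition \ref{Prop} applies word for word to the full crossed product. The full crossed product is thus simple, and so coincides with the reduced one. This gives a short route to the phenomenon discovered in \cite{Suzeq}, that the two can agree for an action of a non-amenable group on a unital simple \Cs-algebra. Moreover, by Th\'eor\`eme 4.5 of \cite{AD}, the nuclearity of the crossed product implies that $\beta$ is amenable in the sense of that paper. So amenability is now a consequence of the argument and is no longer one of its inputs.
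\end{Rem}

\begin{Rem}
Slicing by a vector state on $H$ sends $\rho(du_s)$ into $\ell^\infty(\Gamma)\lambda_s$. Hence $P$ lies in the uniform Roe algebra $\mathrm{C}^\ast_u(\Gamma)$, as do the intersection algebras of \cite{Suz17}. In the last assertion of Theorem \ref{Thm}, the AP may therefore be replaced by the invariant translation approximation property $\mathrm{C}^\ast_u(\Gamma)\cap L(\Gamma)=\rg(\Gamma)$, which the AP implies \cite{Zac}.
\end{Rem}

\end{document}
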